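\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}

\title{Ordered Ramsey numbers of bipartite graphs with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered bipartite graph is a vertex-ordered graph consisting of two consecutive independent sets. We prove that every such graph with $m$ edges and no isolated vertices is contained in every $N\times N$ ordered bipartite graph of density $p\le 1/2$, provided that $N\ge p^{-C\sqrt m}$. Its $q$-color ordered Ramsey number is therefore at most $q^{O(\sqrt m)}$, which is optimal in both $m$ and $q$. This answers a question of Brada\v{c}, Morawski, Sudakov and Wigderson for these graphs, with any number of colors. The question for arbitrary ordered graphs remains open. We also deduce that the largest Tur\'an exponent of a zero-one matrix with $m$ ones is $2-\Theta(1/\sqrt m)$.
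\end{abstract}

\section{Introduction}

The Ramsey number $r(H;q)$ is the least $N$ for which every $q$-coloring of the edges of $K_N$ has a monochromatic copy of the graph $H$. How large can it be when $H$ has $m$ edges and no isolated vertices? Cliques show that it can be exponential in $\sqrt m$. Erd\H{o}s and Graham~\cite{EG} conjectured that cliques are extremal for two colors, and Erd\H{o}s~\cite{E} later asked for the weaker bound $2^{O(\sqrt m)}$. This bound was established in three stages. Alon, Krivelevich and Sudakov~\cite{AKS} proved it for bipartite graphs, by an argument that uses only the densest color. Sudakov~\cite{S} proved it for all graphs and two colors. Very recently, Dragani\'c and Sudakov~\cite{DS} proved it for all graphs and any fixed number of colors.

Now suppose that the vertices of $H$ and of $K_N$ are linearly ordered, and that copies must preserve the order. The resulting ordered Ramsey number $r_<(H;q)$ was first studied systematically by Conlon, Fox, Lee and Sudakov~\cite{CFLS} and by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}. Both papers show that it can be superpolynomial even for matchings. Nevertheless, Brada\v{c}, Morawski, Sudakov and Wigderson~\cite{BMSW} suggested that the bound of Erd\H{o}s survives.

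\begin{question}[\cite{BMSW}]\label{q:main}
Is $r_<(H;2)\le 2^{O(\sqrt m)}$ for all ordered graphs $H$ with $m$ edges and no isolated vertices?
\end{question}

They obtained the bound $2^{O(\sqrt m(\log\log m)^{3/2})}$. Their proof repeatedly uses that a pair of sets which is sparse in one color is dense in the other, so it does not apply to three colors.

This paper carries out the first of the three stages above in the ordered setting. An \emph{ordered bipartite graph} has a set of \emph{rows} followed by a set of \emph{columns}, and each edge joins a row to a column. These are the ordered graphs of interval chromatic number two, or equivalently the zero-one matrices. For such graphs and $q\ge3$, the best bound we know of is due to Balko and Grinerov\'a~\cite{BG}, and in terms of $m$ it reads $r_<(H;q)\le 2^{O(q^2\sqrt m\log m)}$. Our main result is a density theorem with no logarithmic loss.

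\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $H$ be an ordered bipartite graph with $m$ edges and no isolated vertices, let $0<p\le 1/2$, and let $N\ge p^{-C\sqrt m}$. Then every ordered bipartite graph with $N$ rows, $N$ columns and at least $pN^2$ edges contains $H$.
\end{theorem}

Apply this to the most frequent color between the two halves of $K_{2N}$. We get a positive answer to Question~\ref{q:main} for ordered bipartite graphs, with any number of colors.

\begin{corollary}\label{cor:ramsey}
For $H$ as in Theorem~\ref{thm:main} and every $q\ge2$, we have $r_<(H;q)\le 2\lceil q^{C\sqrt m}\rceil$.
\end{corollary}

Let $\ex(N,H)$ be the largest number of edges in an $H$-free ordered bipartite graph with $N$ rows and $N$ columns. This function has been much studied since the work of F\"uredi and Hajnal~\cite{FH}. Improving on Methuku and Tomon~\cite{MT}, Janzer, Janzer, Magnan and Methuku~\cite{JJMM} showed that $\ex(N,H)\le N^{2-1/d+o(1)}$ if all rows of $H$ have degree at most $d$. Theorem~\ref{thm:main} allows large degrees on both sides, and it gives a bound for every $N$.

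\begin{corollary}\label{cor:turan}
For $H$ as in Theorem~\ref{thm:main} and every $N$, we have $\ex(N,H)\le 2N^{2-1/(C\sqrt m)}$.
\end{corollary}

Indeed, if an $H$-free graph has density $p$, then the theorem gives $N<\min(p,1/2)^{-C\sqrt m}$. Complete bipartite graphs show that both corollaries are best possible up to the value of $C$.

Without the ordering, Theorem~\ref{thm:main} follows from a bound in terms of the degeneracy of $H$, which is at most $\sqrt{2m}$. That route is closed here. A construction of Fox~\cite{F} gives graphs of constant density on $2^{m^{\Omega(1)}}$ vertices that avoid an ordered bipartite \emph{matching} with $m$ edges (see Proposition~\ref{prop:fox}).

The Ramsey bound also holds when rows and columns alternate a bounded number of times.

\begin{theorem}\label{thm:intervals}
Let $H$ be an ordered graph with $m$ edges and no isolated vertices. Suppose that $V(H)$ splits into $\chi$ intervals, each declared a row interval or a column interval, so that every edge joins a row interval to a column interval. Then $r_<(H;q)\le q^{O(q\chi^2\sqrt m)}$.
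\end{theorem}

We do not settle Question~\ref{q:main} in general. Our proof places different groups of rows independently, and this is no longer possible when there are edges between rows.

\vspace{10pt}
Section~\ref{sec:proof} outlines and then gives the proof of Theorem~\ref{thm:main}. Section~\ref{sec:more} contains the proof of Theorem~\ref{thm:intervals} and the lower bounds.

\paragraph{Notation and terminology:}
A copy of one ordered bipartite graph in another sends rows to rows and columns to columns, preserving both orders. For sets $U,V$, the notation $U<V$ means that all of $U$ precedes all of $V$. The \emph{density} of a set $X$ in a set $W$ is $|X\cap W|/|W|$.

We order $\{0,1\}^R$ lexicographically. A \emph{cell} of \emph{depth} $h$ is the set of strings with a given prefix of length $h$. Cells are intervals, and they form a binary tree under inclusion. For a tuple $x$, we write $x_{-\tau}$ for $x$ with its $\tau$th entry removed. Logarithms are natural unless a base is shown, and entropy is measured in bits.

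\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof outline}

Let $t\approx\sqrt m$. We cut each side of $H$ into $O(t)$ intervals, called groups, each of which is a single vertex or meets at most $t$ edges. As in dependent random choice~\cite{AKS,FS}, we choose $O(t)$ random columns of the host graph, called \emph{hubs}. All rows of $H$ will be embedded in the common neighborhood $X$ of the hubs.

Each column group is given a hub, which marks its position, much as the clique vertices do in the skeletons of~\cite{BMSW}. A group with one vertex is sent to its hub. A larger group has a neighborhood $S$ of size at most $t$, and we send it to the common neighbors of the image of $S$ that come right after its hub. This fails only if the hub is among the last few such common neighbors before the next hub. Once the other hubs and the image of $S$ are known, only $O(t^2)$ columns have this property, whereas the hub was drawn from exponentially many. A count of the same kind drives~\cite{DS}. Thus we succeed if the image of $S$ reveals only $O(t\log(1/p))$ bits about the hub.

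Independent samples from $X$ would do this. However, the rows must appear in a prescribed order, and sorting a random sample may reveal about $\log t$ further bits per row. We remove this loss in three steps.

First, we give each row group its own cell. Every cell has a \emph{cost} for each hub, which measures how much a sample from that cell reveals about the hub. We find cells that are cheap for half of the hubs simultaneously. They also span such a small subtree that we can afford a union bound over all their possible positions.

Second, we order the rows of a group by sorting a small sample of subcells, at a random depth. At most depths, deleting one hub hardly changes the distribution of the next few digits, so this sample reveals almost nothing. Hierarchies of blocks have been used for ordered extremal problems before, for instance in~\cite{F,MT,JJMM}.

Third, the information revealed about a hub is now small on average, but it exceeds the allowed amount with constant probability. The local lemma shows that all hubs stay within the limit with probability at least $e^{-t}$. This is enough, since the count above bounds the probability of failure by a much smaller exponential.

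The first step is in Subsection~\ref{sub:hubs}, the second in Subsection~\ref{sub:split}, and the third in Subsection~\ref{sub:final}.

\subsection{Finding cheap cells}\label{sub:hubs}

Let $t=\max(\lceil\sqrt m\rceil,t_0)$, where $t_0$ is a sufficiently large absolute constant. Put
\[
w=\log(2/p)>1,\qquad R=\lceil 18000\,tw\rceil,\qquad s=6t.
\]
Since $e^w\le p^{-2}$, a suitable choice of $C$ ensures that $N\ge e^{w+3R}$.

At least $pN/2\ge 2^R$ rows of the host graph have degree at least $pN/2$. We keep $2^R$ of them and identify them, in order, with $A=\{0,1\}^R$. After deleting edges, we may assume that each row has degree exactly $D=\lceil pN/2\rceil$. Note that
\[
D\ge e^{3R}\qquad\text{and}\qquad N/D\le e^w.
\]

Choose a uniformly random row $y_0$, and then choose the \emph{hubs} $x=(x_1,\dots,x_s)$ independently and uniformly among its neighbors. Let $X$ be the common neighborhood of $x$, and let $X_\tau\supseteq X$ be that of $x_{-\tau}$. Given $x$, the row $y_0$ is uniform in $X$. Moreover,
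\begin{equation}\label{eq:law}
\Prob(x)=\frac{|X|}{2^RD^s}\le\frac{|X_\tau|}{2^RD^s}=\frac{\Prob(x_{-\tau})}{D}.
\end{equation}
Let $\mu$ and $\mu_\tau$ be the uniform measures on $X$ and $X_\tau$. The measure $\mu_\tau$ does not depend on $x_\tau$.

\begin{definition}
For $\tau\in[s]$, the \emph{cost} of a cell $W$ that meets $X$ is
\[
c_\tau(W)=\log\frac{|X_\tau\cap W|}{|X\cap W|}\ge0.
\]
\end{definition}

If $V\subseteq W$ are cells meeting $X$, then
\begin{equation}\label{eq:ratio}
\mu(V\mid W)=e^{c_\tau(W)-c_\tau(V)}\,\mu_\tau(V\mid W).
\end{equation}
Hence every family $\mathcal V$ of disjoint subcells of $W$, each meeting $X$, satisfies
\begin{equation}\label{eq:super}
\sum_{V\in\mathcal V}\mu(V\mid W)\,e^{c_\tau(V)}\le e^{c_\tau(W)}.
\end{equation}

Call $x$ \emph{good} if there are sets $T\subseteq[s]$ and $Z\subseteq X$, with $|T|=3t$ and $|Z|\ge 2^{0.999R}$, such that $c_\tau(W)\le w+3$ for every $\tau\in T$ and every cell $W$ meeting $Z$.

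\begin{lemma}\label{lem:good}
The tuple $x$ is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:law}, we have
\[
\E e^{c_\tau(A)}\le\sum_x\frac{|X_\tau|}{2^RD^s}=\frac ND\le e^w.
\]
Say that a row of $X$ is \emph{$\tau$-expensive} if it lies in a cell $W$ with $c_\tau(W)>w+3$. The maximal such cells are disjoint. By~\eqref{eq:super}, the $\tau$-expensive rows therefore have $\mu$-measure at most $e^{c_\tau(A)-w-3}$. So $y_0$ is $\tau$-expensive with probability at most $e^{-3}<1/20$.

Let $X'$ be the set of rows in $X$ that are $\tau$-expensive for at most $s/2$ indices $\tau$. Two applications of Markov's inequality give $\Prob(y_0\notin X')\le1/10$ and then $\Prob(\mu(X')<1/2)\le1/5$. Also, by~\eqref{eq:law},
\[
\Prob\bigl(|X|<2^Re^{-sw}/10\bigr)\le (N/D)^se^{-sw}/10\le1/10.
\]
Thus $|X'|\ge2^Re^{-sw}/20$ with probability at least $1/2$.

In that case, assign to each row of $X'$ a set of $3t$ indices for which it is not expensive. Some set $T$ is assigned to a set $Z$ of rows with
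\[
|Z|\ge 2^{-s}|X'|\ge 2^Re^{-12tw}\ge2^{0.999R}.\qedhere
\]
\end{proof}

Next we choose cells meeting $Z$ that have a short description. Call a sequence of cells $W_1<\dots<W_f$ of equal depth \emph{compact} if at most $R$ cells contain some $W_j$. These cells form a rooted subtree whose leaves are the $W_j$. The subtree is determined by listing, for each of its vertices in breadth-first order, which of the two children it contains. So there are at most $4^R$ compact sequences.

\begin{lemma}\label{lem:compact}
Let $Z\subseteq A$ have size at least $2^{0.999R}$, and let $1\le f\le3t$. Then there is a compact sequence $W_1<\dots<W_f$ of cells of depth at most $R/10$, in each of which $Z$ has density at least $2^{-R/200}$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor R/10\rfloor$, and call a cell of depth $\ell$ \emph{rich} if $Z$ has density at least $2^{-R/1000-1}$ in it. For $h\le\ell$, let $\mathcal C_h$ be the family of cells of depth $h$ that contain a rich cell, and put $n_h=|\mathcal C_h|$. The rich cells contain at least $2^{0.999R-1}$ elements of $Z$, so $n_\ell\ge2^{\ell-R/1000-1}$.

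Choose $h\le\ell$ maximizing $(3/4)^hn_h$. Then $2^h\ge n_h\ge(3/4)^{\ell-h}n_\ell$. This gives $(3/2)^{\ell-h}\le2^{R/1000+1}$, and hence $\ell-h\le R/500$. It follows that $n_h\ge f$, and that $Z$ has density at least $2^{-R/200}$ in every cell of $\mathcal C_h$. The choice of $h$ also gives
\[
\sum_{h'\le h}n_{h'}\le\sum_{h'\le h}(3/4)^{h-h'}n_h\le4n_h.
\]

Take $z=\lfloor n_h/f\rfloor\ge n_h/(2f)$ disjoint runs of $f$ consecutive cells of $\mathcal C_h$. For $h'\le h$, the ancestors of a run at depth $h'$ are consecutive in $\mathcal C_{h'}$, and two successive runs share at most one of them. Summed over the runs, the number of ancestors at depth $h'$ is therefore at most $n_{h'}+z$. So for some run, the number of cells containing one of its members is at most
\[
4n_h/z+h+1\le8f+h+1\le R.\qedhere
\]
\end{proof}

\subsection{Splitting cells}\label{sub:split}

Throughout this subsection $x$ is fixed. Put
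\[
k=\lceil\sqrt t\rceil,\qquad K=16k,\qquad L=\lceil\log_2t\rceil+10,\qquad M=\lfloor R/(10L)\rfloor.
\]
A cell $W$ is \emph{splittable} if it has depth at most $R/5$ and $X$ has density at least $2^{-R/100}$ in it. For such a cell, consider the following experiment.
\begin{enumerate}[label=\arabic*.]
\item Choose $h\in\{0,\dots,M-1\}$ uniformly. Choose a cell $J$ lying $hL$ levels below $W$, with probability $\mu(J\mid W)$.
\item Choose $K$ cells $U_1,\dots,U_K$ lying $L$ levels below $J$, independently according to $\mu(\cdot\mid J)$.
\item Choose $o\in\{0,\dots,k-1\}$ uniformly. If there are at least $2k$ distinct cells among the $U_i$, list the distinct ones in increasing order, and output those in positions $o+1,\dots,o+k$. Denote them by $V_1<\dots<V_k$.
\end{enumerate}
The experiment \emph{succeeds} if it has an output and the density of $X$ in every $U_i$ is at least $2^{-R/200}$ times its density in $W$.

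\begin{lemma}\label{lem:success}
The experiment succeeds with probability at least $1/3$.
\end{lemma}

\begin{proof}
Each cell $ML$ levels below $W$ has measure at most $2^{R/100-ML}$ under $\mu(\cdot\mid W)$. So the $ML$ digits following the prefix of $W$ have entropy at least $ML-R/100\ge7ML/8$. By the chain rule, the entropy of $U_1$ given $(h,J)$ is at least $7L/8$ on average. It never exceeds $L$, so it is at least $3L/4$ with probability at least $1/2$.

Fix such a pair $(h,J)$. Any $2k$ possible values of $U_1$ have total probability at most $1/2$, since otherwise the entropy would be at most $1+(\log_2(2k)+L)/2<3L/4$. The expected number of samples needed to see $2k$ distinct values is thus at most $4k$, and $K$ samples suffice with probability at least $3/4$. Hence there is an output with probability at least $3/8$.

At each fixed depth, the cells violating the density condition have total measure at most $2^{-R/200}$ under $\mu(\cdot\mid W)$. So this condition fails with probability at most $K2^{-R/200}\le1/24$.
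\end{proof}

To \emph{split} $W$ means to perform the experiment conditioned on success. For $\tau\in[s]$, put
\[
\Delta_\tau=\sum_{i=1}^K\bigl(c_\tau(J)-c_\tau(U_i)\bigr).
\]
Let $\iota_\tau=1$ if $\Delta_\tau>1$, and $\iota_\tau=0$ otherwise. A \emph{subprobability} is a nonnegative function with sum at most $1$. Part~(c) of the next lemma bounds what a split reveals about $x_\tau$.

\begin{lemma}\label{lem:split}
Split a splittable cell $W$, and let $\tau\in[s]$.
\begin{enumerate}[label=(\alph*)]
\item $\E e^{c_\tau(V_l)}\le48e^{c_\tau(W)}$ for each $l\in[k]$.
\item $\Prob(\iota_\tau=1)\le9Kc_\tau(W)/M$.
\item For each nonempty $I\subseteq[k]$ there is a subprobability $\nu$, depending only on $x_{-\tau}$, $W$ and $I$, such that every value $\omega$ of $(\iota_\tau,(V_l)_{l\in I})$ satisfies
\[
\Prob(\omega)\le\exp\bigl(c_\tau(W)+3+\iota_\tau L|I|\bigr)\,\nu(\omega).
\]
\end{enumerate}
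\end{lemma}

\begin{proof}
We omit the subscript from $c_\tau$, $\Delta_\tau$ and $\iota_\tau$. Let $\Prob_0$ and $\E_0$ refer to the unconditioned experiment. Lemma~\ref{lem:success} gives $\Prob\le3\Prob_0$.

(a) Given the $U_i$, a particular one of them equals $V_l$ for at most one value of $o$. So $\Prob(V_l=V)\le3(K/k)\Prob_0(U_1=V)$ for every cell $V$. By~\eqref{eq:super}, applied for each $h$, we have $\E_0e^{c(U_1)}\le e^{c(W)}$.

(b) Let $a_h$ be the expected cost of a cell chosen according to $\mu(\cdot\mid W)$ at $hL$ levels below $W$. Then
\[
\E_0\Delta=\frac KM\sum_{h=0}^{M-1}(a_h-a_{h+1})\le\frac{Kc(W)}M.
\]
Conditioning on $J$ and using~\eqref{eq:super} for each $U_i$ gives $\E_0e^{-\Delta}\le1$. The function $\varphi(z)=e^{-z}-1+z$ is nonnegative, and is at least $1/e$ for $z\ge1$. Therefore
\[
\Prob_0(\Delta>1)\le e\,\E_0\varphi(\Delta)\le e\,\E_0\Delta\le eKc(W)/M.
\]
Since $3e<9$, this proves (b).

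(c) Perform the unconditioned experiment with $\mu_\tau$ in place of $\mu$. Let $\nu_0$ be the resulting distribution of $(V_l)_{l\in I}$, discarding the outcomes without an output. By~\eqref{eq:ratio}, the probability of any $(h,J,U_1,\dots,U_K,o)$ under $\Prob_0$ is $e^{c(W)-c(J)+\Delta}$ times its probability in this experiment. Hence
\[
\Prob\bigl(\iota=0,(V_l)_{l\in I}\bigr)\le3e^{c(W)+1}\,\nu_0\bigl((V_l)_{l\in I}\bigr).
\]

For the other case, choose $h$ and $J$ using $\mu_\tau$, and then choose $|I|$ cells independently and uniformly from the $2^L$ cells lying $L$ levels below $J$. Let $\nu_1$ be their distribution. The cells $(V_l)_{l\in I}$ determine $h$ and $J$, so
\[
\Prob\bigl(\iota=1,(V_l)_{l\in I}\bigr)\le\frac{3\mu(J\mid W)}M\le3e^{c(W)}2^{L|I|}\,\nu_1\bigl((V_l)_{l\in I}\bigr).
\]
Take $\nu=\nu_0/2$ on the values with $\iota=0$ and $\nu=\nu_1/2$ on those with $\iota=1$. The bound follows since $6e<e^3$.
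\end{proof}

We can now place the rows of $H$. Scan them from left to right, and start a new interval whenever adding the next row would make the sum of degrees in the current interval exceed $t$. Any two consecutive intervals meet more than $t$ edges. We thus obtain \emph{row groups} $P_1<\dots<P_f$ with $f\le3t$, each of which is a single vertex or meets at most $t$ edges. As $H$ has no isolated vertices, $|P_j|\le t\le k^2$.

For each good $x$, fix sets $T$ and $Z$ witnessing this, and a sequence $\mathbf W=(W_1,\dots,W_f)$ given by Lemma~\ref{lem:compact}. Independently for each $j$, split $W_j$, and then independently split each of the $k$ resulting cells. These cells are splittable, because they have depth at most $R/10+ML\le R/5$ and $X$ has density at least $2^{-R/100}$ in them. We obtain $k^2$ disjoint subcells of $W_j$, all meeting $X$. Assign the first $|P_j|$ of them to the rows of $P_j$, in order. Finally, map each row $u$ to an independent uniformly random element $y_u$ of $X$ in its cell. The map $u\mapsto y_u$ is strictly increasing.

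For $u\in P_j$, let $W_j=W_u^0\supset W_u^1\supset W_u^2$ be the chain of cells leading to $y_u$. Let $\iota_\tau^1(u)$ and $\iota_\tau^2(u)$ be the values of $\iota_\tau$ for the splits of $W_u^0$ and $W_u^1$. Define the \emph{load} of $u$ on the hub $\tau$ by
\[
\lambda_\tau(u)=c_\tau(W_u^0)+c_\tau(W_u^1)+c_\tau(W_u^2)+L\bigl(\iota_\tau^1(u)+\iota_\tau^2(u)\bigr)+6.
\]
The \emph{$\tau$-record} of a set $S$ of rows is $(W_u^1,W_u^2,\iota^1_\tau(u),\iota^2_\tau(u),y_u)_{u\in S}$. Together with $x$, it determines the loads $\lambda_\tau(u)$ for $u\in S$.

\begin{lemma}\label{lem:load}
Fix a good $x$.
\begin{enumerate}[label=(\alph*)]
\item For every $\tau\in T$ and every row $u$ of $H$, we have $\E e^{\lambda_\tau(u)/16}\le e^{3w}$.
\item For every $\tau\in[s]$ and every set $S$ of rows of $H$, there is a subprobability $\nu$, depending only on $x_{-\tau}$, $\mathbf W$ and $S$, such that each $\tau$-record $\omega$ of $S$ satisfies
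\[
\Prob(\omega\mid x)\le\exp\Bigl(\sum_{u\in S}\lambda_\tau(u)\Bigr)\nu(\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c_\tau(W_u^0)\le w+3$, since $W_u^0$ meets $Z$. Lemma~\ref{lem:split}(a) gives
\[
\E e^{c_\tau(W_u^1)}\le e^{w+7}\qquad\text{and}\qquad\E e^{c_\tau(W_u^2)}\le e^{w+11}.
\]
In particular $\E c_\tau(W_u^1)\le8w$. Since $K\le32\sqrt t$ and $M\ge1000tw/L$, Lemma~\ref{lem:split}(b) shows that each of $\iota_\tau^1(u)$ and $\iota_\tau^2(u)$ equals $1$ with probability at most $72Kw/M\le3L/\sqrt t$. As $e^{L/4}=O(t^{0.37})$ and $t$ is large, both indicators $\iota$ satisfy $\E e^{L\iota/4}\le2$. Apply H\"older's inequality to the four random terms of the load, and then Jensen's inequality to the two costs. This gives
\[
\E e^{\lambda_\tau(u)/16}\le e^{(w+9)/16}\,e^{(w+7)/16}\,e^{(w+11)/16}\,\sqrt2\le e^{3w}.
\]

(b) Reveal the record in three rounds: the first splits, the second splits, and the images $y_u$. Only splits leading to a member of $S$ are involved. For each of them, apply Lemma~\ref{lem:split}(c) with $I$ the set of outputs that lead to a member of $S$. At least $|I|\ge1$ members of $S$ lie below this split, and the load of each includes the term $c_\tau(W)+3+\iota_\tau L$ for it. In the last round, $y_u$ takes each possible value with probability
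\[
\frac1{|X\cap W_u^2|}=\frac{e^{c_\tau(W_u^2)}}{|X_\tau\cap W_u^2|}.
\]
Let $\nu$ be the product of the subprobabilities from Lemma~\ref{lem:split}(c) and the uniform distributions on the sets $X_\tau\cap W_u^2$. We set $\nu=0$ if some cell involved misses $X_\tau$. Each factor is a subprobability determined by $x_{-\tau}$, $\mathbf W$, $S$ and the earlier rounds, so $\nu$ is as required.
\end{proof}

\subsection{Putting things together}\label{sub:final}

We use the Lov\'asz local lemma in the following form~\cite[Lemma 5.1.1]{AS}. Suppose that each event $E_\alpha$ in a finite family is mutually independent of all the other events except those indexed by $\Gamma(\alpha)$. If there are numbers $z_\alpha\in[0,1)$ with $\Prob(E_\alpha)\le z_\alpha\prod_{\beta\in\Gamma(\alpha)}(1-z_\beta)$ for all $\alpha$, then no event occurs with probability at least $\prod_\alpha(1-z_\alpha)$.

The next lemma is a variant of a known way of treating packing constraints with bounded column sums, see~\cite{LLRS}. Geneson~\cite{G} recently applied the local lemma to a related problem on permutation matrices.

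\begin{lemma}\label{lem:lll}
Let $(a_{ij})$ be a nonnegative matrix with at most $3t$ rows, such that $\sum_ja_{ij}\le t$ for all $i$ and $\sum_ia_{ij}\le3t$ for all $j$. Let $Y_{ij}$ be nonnegative random variables with $\E e^{Y_{ij}}\le e^{3w}$, and suppose that the vectors $(Y_{ij})_i$ for different $j$ are independent. Then, with probability at least $e^{-t}$, we have $\sum_ja_{ij}Y_{ij}\le20tw$ for all $i$.
\end{lemma}

\begin{proof}
For each integer $b\ge0$, let $F_{ib}=\{j:t/2^{b+1}<a_{ij}\le t/2^b\}$ and $n_{ib}=|F_{ib}|$. If $n_{ib}>0$, let $E_{ib}$ be the event that
\[
\sum_{j\in F_{ib}}Y_{ij}>(3w+1)n_{ib}+2b+4,
\]
and put $z_{ib}=e^{-2b-4}$. By independence and Markov's inequality, $\Prob(E_{ib})\le z_{ib}e^{-n_{ib}}$.

For given $j$ and $b$, there are at most $6\cdot2^b$ indices $i$ with $j\in F_{ib}$. So the weights of all events involving $j$ add up to at most $\sum_b6\cdot2^be^{-2b-4}<1/2$. Using $1-z\ge e^{-2z}$ for $0\le z\le1/2$, we see that the product of $1-z_{i'b'}$ over all events sharing an index $j$ with $E_{ib}$ is at least $e^{-n_{ib}}$. The local lemma now shows that no $E_{ib}$ occurs with probability at least $\exp(-6t\sum_be^{-2b-4})\ge e^{-t}$.

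We have $\sum_b(t/2^b)n_{ib}\le2\sum_ja_{ij}\le2t$. Hence, if no $E_{ib}$ occurs, then for every $i$,
\[
\sum_ja_{ij}Y_{ij}\le\sum_{b\ge0}\frac t{2^b}\bigl((3w+1)n_{ib}+2b+4\bigr)\le2t(3w+1)+12t\le20tw.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition the columns of $H$, in the same way as the rows, into groups $Q_1<\dots<Q_g$ with $g\le3t$. If $|Q_i|\ge2$, let $S_i$ be the set of rows with a neighbor in $Q_i$. If $|Q_i|=1$, let $S_i=\varnothing$. In both cases $|Q_i|,|S_i|\le t$.

Put $a_{ij}=|S_i\cap P_j|$, so that $\sum_ja_{ij}\le t$. We also have $\sum_ia_{ij}\le3t$. Indeed, this sum is at most $g$ if $P_j$ is a single vertex, and otherwise it is at most the number of edges meeting $P_j$.

Choose $x$ at random. If it is good, place the rows as in Subsection~\ref{sub:split}, and fix distinct indices $\tau(1),\dots,\tau(g)\in T$, depending only on $x$, with $x_{\tau(1)}\le\dots\le x_{\tau(g)}$. Let $\mathcal E$ be the event that $x$ is good and
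\[
\sum_{u\in S_i}\lambda_{\tau(i)}(u)\le R\qquad\text{for all }i\in[g].
\]
For a fixed good $x$, let $Y_{ij}$ be the average of $\lambda_{\tau(i)}(u)/16$ over $u\in S_i\cap P_j$, or $0$ if this set is empty. Lemma~\ref{lem:load}(a) and convexity give $\E e^{Y_{ij}}\le e^{3w}$. Different row groups are placed independently, so Lemma~\ref{lem:lll} applies. Since $16\cdot20tw\le R$, Lemmas~\ref{lem:good} and~\ref{lem:lll} yield
\begin{equation}\label{eq:E}
\Prob(\mathcal E)\ge e^{-t}/2.
\end{equation}

Now fix $i\in[g]$ and $\tau\in[s]$. Let $B_i$ be the set of host columns adjacent to $y_u$ for all $u\in S_i$. It contains every hub, because the $y_u$ lie in $X$. Removing the entries of $x_{-\tau}$ cuts the host columns into at most $s$ intervals. Call a column \emph{$(i,\tau)$-cramped} if it is an entry of $x_{-\tau}$, or is among the last $t-1$ elements of $B_i$ in one of these intervals. There are at most $st$ such columns, and they are determined by $x_{-\tau}$ and the $\tau$-record of $S_i$.

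Let $\mathcal B_{i,\tau}$ be the event that $x$ is good, $\sum_{u\in S_i}\lambda_\tau(u)\le R$, and $x_\tau$ is $(i,\tau)$-cramped. We bound its probability by summing first over $\mathbf W$, then over $x_{-\tau}$, then over the record $\omega$, and last over $x_\tau$. There are at most $4^R$ choices of $\mathbf W$. By~\eqref{eq:law} and Lemma~\ref{lem:load}(b), each pair $(x,\omega)$ contributing to $\mathcal B_{i,\tau}$ has probability at most $\Prob(x_{-\tau})D^{-1}e^R\nu(\omega)$, where $\nu$ depends only on $\mathbf W$, $x_{-\tau}$ and $S_i$. Therefore
\[
\Prob(\mathcal B_{i,\tau})\le\sum_{\mathbf W}\sum_{x_{-\tau}}\frac{\Prob(x_{-\tau})}D\sum_\omega e^R\nu(\omega)\cdot st\le\frac{(4e)^R\,st}{D}.
\]
As $D\ge e^{3R}$, the sum of these probabilities over all $i$ and $\tau$ is at most $3s^2t^2e^{-R/2}<e^{-t}/2$. By~\eqref{eq:E}, some outcome lies in $\mathcal E$ and in none of the events $\mathcal B_{i,\tau}$. For this outcome, $x_{\tau(i)}$ is not $(i,\tau(i))$-cramped for any $i$.

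Let $I_i$ be the interval of host columns that starts at $x_{\tau(i)}$ and ends just before the next hub, or at the last column if there is no further hub. Each $x_{\tau(i)}$ differs from all other hubs, so $I_1<\dots<I_g$. Moreover, $|I_i\cap B_i|\ge t$. If $|Q_i|=1$, map $Q_i$ to $x_{\tau(i)}$, which is adjacent to every $y_u$. Otherwise, map $Q_i$ in order to the first $|Q_i|$ elements of $I_i\cap B_i$. Together with $u\mapsto y_u$, this is a copy of $H$.
\end{proof}

\section{More intervals and lower bounds}\label{sec:more}

To prove Theorem~\ref{thm:intervals}, we bundle one vertex from each row interval into a single row, and do the same for the columns. The bundles are chosen to increase in all coordinates at once.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Let $\rho=q^{q\chi}$, so that $\rho\ge r(K_\chi;q)$ by the Erd\H{o}s--Szekeres bound. Put
\[
p=\frac1{2q\rho^\chi},\qquad n_1=\lceil p^{-C\sqrt m}\rceil,\qquad n_0=\lceil\chi n_1/p\rceil.
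\]
Consider a $q$-coloring of the ordered complete graph on $\rho n_0=q^{O(q\chi^2\sqrt m)}$ vertices, and cut it into $\rho$ consecutive blocks of size $n_0$. Every choice of one vertex per block contains a monochromatic $K_\chi$. By averaging, there are a color, say red, and blocks $A_1<\dots<A_\chi$ such that a uniformly random transversal of these blocks is a red clique with probability at least $2p$.

Choose $z_a\in A_a$ independently and uniformly, and interpret $z_a+i$ cyclically within $A_a$. Form an ordered bipartite graph $G$ whose rows and columns are both indexed by $[n_1]$. Join row $i$ to column $i'$ if the pair $\{z_a+i,z_b+i'\}$ is red whenever the $a$th interval of $H$ is a row interval and the $b$th is a column interval. The expected density of $G$ is at least $2p$. The probability that some sequence $z_a+1,\dots,z_a+n_1$ wraps around is at most $\chi n_1/n_0\le p$. So there is a choice in which no sequence wraps around and $G$ has density at least $p$.

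Reorder $H$ by moving all row intervals in front of all column intervals, keeping the relative order on each side. Theorem~\ref{thm:main} gives an embedding $\phi$ of the resulting graph into $G$. Sending each vertex $v$ of the $a$th interval to $z_a+\phi(v)$ gives a red copy of $H$.
\end{proof}

For the sharpness of Corollaries~\ref{cor:ramsey} and~\ref{cor:turan}, let $a=\lfloor\sqrt m\rfloor\ge2$, and let $H$ consist of $K_{a,a}$ and $m-a^2$ further disjoint edges. A random $q$-coloring of $K_N$ has $\binom N{2a}q^{1-a^2}$ monochromatic ordered copies of $K_{a,a}$ in expectation. Hence $r_<(H;q)>q^{(a^2-1)/(2a)}$. The standard deletion argument gives $\ex(N,H)=\Omega(N^{2-2/(a+1)})$.

Finally, we explain why degeneracy cannot replace $\sqrt m$ in Theorem~\ref{thm:main}. The construction and its analysis are due to Fox~\cite{F}. We only adjust the parameters to get constant density.

\begin{proposition}\label{prop:fox}
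For each $r\ge1$, there is an ordered bipartite matching with $36(r+1)^6$ edges that is not contained in some $2^r\times2^r$ ordered bipartite graph of density at least $1/4$.
\end{proposition}

\begin{proof}
Let $\ell=6(r+1)^3$. Both sides of the matching are $[\ell]^2$, ordered lexicographically, and row $(a,b)$ is joined to column $(b,a)$.

Start with the complete bipartite graph between two copies of $\{0,1\}^r$. For each pair consisting of a row cell and a column cell, independently with probability $\delta=1/(2(r+1)^2)$, delete all edges between them. Each edge lies in $(r+1)^2$ such pairs, so it survives with probability at least $1/2$. The final density is therefore at least $1/4$ with probability at least $1/3$.

A copy of the matching yields $\ell$ disjoint row intervals and $\ell$ disjoint column intervals, each with at least two elements, with an edge between every row interval and every column interval. Replace each interval by the smallest cell containing it. The interval contains the two middle elements of this cell, so the cells on each side are distinct. None of the resulting $\ell^2$ pairs of cells was deleted. The probability that such cells exist is at most $2^{2(r+1)\ell}e^{-\delta\ell^2}<1/3$.
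\end{proof}

\end{document}
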